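\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hmargin=2.5cm,vmargin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}

\title{\bf Coloring nearly antipodal pairs in the hypercube:\\ Seven colors are needed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Hamming-distance graph $H_2(n,d)$ has the binary words of length $n$ as its vertices, two words being adjacent if they differ in at least $d$ positions. For $d=n-1$ its chromatic number is $4$, by a theorem of Sokolov\'a and Payan.

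We settle the next case by proving that $H_2(n,n-2)$ has chromatic number $7$ for every $n\geq5$. Equivalently, the least number of sets of diameter at most $n-3$ that cover the $n$-cube is seven. For large even $n$ we show that seven colors are needed even if only pairs at distance exactly $n-2$ are joined. The same method shows that the generalized Kneser graph on the $k$-subsets of a $2k$-set, in which two sets are adjacent if they share at most one element, has chromatic number $6$ for every $k\geq2$. We end with some open problems.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

The independent sets of $H_2(n,d)$ are the sets of words of diameter less than $d$, and its cliques are the codes of minimum distance at least $d$. Its chromatic number was studied by El Rouayheb, Georghiades, Soljanin and Sprintson \cite{EGSS07} and by Harney and Gluesing-Luerssen \cite{HG17}. The range in which $n-d$ is fixed and $n$ grows is of special interest. There the graph has independent sets containing almost half of its vertices, so counting says nearly nothing about the chromatic number. These are also the graphs behind K\v r\'i\v z's separation of topological from measurable recurrence \cite{K87}.

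The graph $H_2(n,n)$ is a perfect matching. The equality $\chi(H_2(n,n-1))=4$ comes from the fact that non-bipartite projective cubes are $4$-chromatic \cite{S87,P92}. This fact is the basis of Payan's theorem that no Cayley graph of $\Z_2^n$ has chromatic number $3$. For $d=n-2$, Payan's well-known $7$-chromatic example \cite{P92} concerns words of length $6$. But $\chi(H_2(n,n-2))$ is non-increasing in $n$, so a small example gives no lower bound for larger $n$. As far as we know, the value for general $n$ has remained open, and the best lower bound valid for all $n$ was $4$.

We prove that the value is $7$ for all $n\geq5$ (Theorem~\ref{thm:main}). The closest earlier result we know is due to Cohen, Lobstein and Sloane \cite{CLS86}: for $R\geq1$, covering the cube of dimension $2R+3$ by Hamming balls of radius $R$ takes exactly seven balls. Our theorem replaces these balls by arbitrary sets of the same diameter.

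The proof applies to two related families. The first consists of the exact-distance graphs of the hypercube, studied in \cite{P92,Z01,BGKT19}. Here we determine the chromatic number for distance $n-2$, but only when $n$ is large (Theorem~\ref{thm:exact}). The second consists of Frankl's generalized Kneser graphs \cite{F85} on the middle layer, studied in \cite{BKR16,BCK19}. When adjacent sets may share one element, the general lower bound of \cite{JM20} is $4$ and a $6$-coloring is known. We show that $6$ is the answer (Theorem~\ref{thm:middle}).

Our lower bounds follow Lov\'asz's plan \cite{L78} of turning a coloring into a map forbidden by the Borsuk--Ulam theorem. The map is built one face at a time, in the manner of the carrier lemma (see \cite{W83,M03}). It starts from vertex labels of the form $e_i-e_j$, which were also used on the hypercube by Wu and Yang \cite{WY26}. The new point is a counting argument: when few colors are available, a small face and its antipodal face cannot carry the same set of colors. This is what allows the map to be extended over the face.

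We begin with terminology. Section~\ref{sec:local} compares the colors of a set with those of its antipode. Section~\ref{sec:chromatic} contains the main results, and the last section lists questions that we leave open.

\section{Terminology and Notation for Words, Graphs and Polytopes}\label{sec:term}

\subsection{Words and graphs}

A \emph{word} is an element of $\Z_2^n$. It is \emph{even} or \emph{odd} according to the parity of its weight. We write $d(x,y)$ for the Hamming distance and $x^s$ for the word obtained from $x$ by changing coordinate $s$. The \emph{antipode} $\bar x$ is obtained by changing all coordinates, and $\bar U=\{\bar x:x\in U\}$. Note that $d(x,\bar y)=n-d(x,y)$.

We consider three graphs.
\begin{enumerate}[1.]
\item $H_2(n,n-2)$ has vertex set $\Z_2^n$, with $x$ adjacent to $y$ if $d(x,y)\geq n-2$.
\item $D_n$ has vertex set $\Z_2^n$, with $x$ adjacent to $y$ if $d(x,y)=n-2$. For odd $n$ it is bipartite.
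\item $J_k$ is the subgraph of $H_2(2k,2k-2)$ induced by the words of weight $k$. In terms of $k$-subsets of a $2k$-set, $A$ is adjacent to $B$ if $|A\cap B|\leq1$.
\end{enumerate}

\subsection{The Clebsch graph}\label{sec:clebsch}

The \emph{Clebsch graph} $\Gamma$ has as its vertices the $16$ even words of length $5$, two being adjacent if their distance is $4$. Let $s_i$ be the word whose only zero is in position $i$. Then $\Gamma$ is the Cayley graph with generators $s_1,\dots,s_5$, whose sum is $0$. Its vertices are $0$, the five words $s_i$, and the ten words $s_i+s_j$ with $i<j$.

It follows that $\Gamma$ is $5$-regular, that adjacent vertices have no common neighbor, and that distinct non-adjacent vertices have exactly two. Translations and permutations of coordinates are automorphisms. The neighborhood of $u$ is denoted by $\Gamma(u)$.

\subsection{Polytopes and odd maps}

We regard the words of length $n$ as the vertices of the solid cube $Q=[0,1]^n$, and we extend the antipode to $Q$ by $\bar p=(1,\dots,1)-p$. A face of $Q$ is given by fixing some coordinates and leaving the others \emph{free}. For a face $F$, the set of its even vertices is denoted by $E(F)$. If $X$ is a polytope or a union of faces of a polytope, $X^{(j)}$ is the union of its faces of dimension at most $j$. When $X$ is contractible, $X^{(j)}$ is $(j-1)$-connected.

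Let $e_1,\dots,e_q$ be the standard basis of $\R^q$ and put
$$Z_q=\Big\{z\in\R^q:\ \sum_i z_i=0,\ z\neq0\Big\}.$$
A continuous map $g$ from an antipodally invariant subset of $Q$ to $Z_q$ is \emph{odd} if $g(\bar p)=-g(p)$. Since normalization maps $Z_q$ to a sphere of dimension $q-2$, the Borsuk--Ulam theorem takes the following form.

\begin{theorem}[see {\cite[Proposition 5.3.2]{M03}}]\label{thm:BU}
If $X\subseteq Q$ is antipodally invariant and $(q-2)$-connected, then there is no odd map from $X$ to $Z_q$.
\end{theorem}

\section{The Colors of a Set and of Its Antipode}\label{sec:local}

Throughout this section $V$ is a set of words with $\bar V=V$, and $c:V\to\{1,\dots,q\}$ is a mapping.

\begin{definition}
Let $U$ be a nonempty subset of $V$. We call $U$ \emph{sound} if $c(x)\neq c(\bar y)$ for all $x,y\in U$ with $d(x,y)\leq2$, the case $x=y$ included. We call $U$ \emph{lopsided} if $c(U)\neq c(\bar U)$.
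\end{definition}

Thus $V$ is sound exactly when $c$ properly colors the subgraph of $H_2(n,n-2)$ induced by $V$. We first explain how lopsided sets are used, and then show that the small sound sets we need are lopsided.

\subsection{Labels and cones}

The \emph{label} of $x\in V$ is $\lambda(x)=e_{c(x)}-e_{c(\bar x)}$, so $\lambda(\bar x)=-\lambda(x)$. With a set $U\subseteq V$ we associate the cone
$$C(U)=\{z\in Z_q:\ z_i\leq0\text{ for all }i\notin c(U),\ \ z_i\geq0\text{ for all }i\notin c(\bar U)\}.$$

\begin{lemma}\label{lem:cone}
For every nonempty $U\subseteq V$ the following hold.
\begin{enumerate}[{\rm(i)}]
\item $C(\bar U)=-C(U)$, and $C(U')\subseteq C(U)$ whenever $U'\subseteq U$.
\item If $U$ is sound and has diameter at most $2$, then every convex combination of labels of words of $U$ lies in $C(U)$.
\item If $U$ is lopsided and $B$ is a convex polytope of positive dimension, then every continuous map from the relative boundary of $B$ to $C(U)$ extends to a continuous map from $B$ to $C(U)$.
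\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from the definition.

In (ii), the sets $c(U)$ and $c(\bar U)$ are disjoint. A convex combination $z$ of labels satisfies the sign conditions defining $C(U)$. It is nonzero because $\sum_{i\in c(U)}z_i=1$.

For (iii), by (i) we may assume that some color $i$ lies in $c(U)\setminus c(\bar U)$. Choose $j\in c(\bar U)$ and let $a=e_i-e_j\in C(U)$. Take $z\in C(U)$ and $0<t\leq1$. The point $(1-t)z+ta$ satisfies the sign conditions, and its $i$th coordinate is at least $t$, since $z_i\geq0$. So it lies in $C(U)$. We may therefore send a relative interior point of $B$ to $a$ and extend linearly along the segments joining that point to the boundary.
\end{proof}

\subsection{Small faces}

Let $U$ be a sound set of words of equal parity, contained in a face of $Q$ of dimension at most $5$. Suppose that $U$ is not lopsided, and let $S=c(U)=c(\bar U)$. For $i\in S$ put
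$$P_i=\{x\in U:c(x)=i\},\qquad M_i=\{y\in U:c(\bar y)=i\}.$$
The only possible distances in $U$ are $0$, $2$ and $4$. Hence:
\begin{itemize}
\item[$(*)$] Both $(P_i)_{i\in S}$ and $(M_i)_{i\in S}$ are partitions of $U$ into nonempty sets, and every word of $P_i$ is at distance $4$ from every word of $M_i$.
\end{itemize}
The next two lemmas are proved by showing that $(*)$ is impossible.

\begin{lemma}\label{lem:slice}
Let $q\leq5$, and let $U\subseteq V$ be the set of all vertices of a given weight in a face of $Q$ of dimension at most $5$. If $U$ is sound, then it is lopsided.
\end{lemma}

\begin{proof}
Suppose not, so that $(*)$ holds. Identify $U$ with the family of $r$-subsets of an $m$-set, where $m\leq5$. Since distance $4$ occurs, $(m,r)$ is $(4,2)$, $(5,2)$ or $(5,3)$.

In the first case each word is at distance $4$ from just one other. Then every $P_i$ is a singleton and $|S|=6$, which is too large.

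In the other two cases the pairs at distance $4$ form the Petersen graph, which is cubic and has no $4$-cycle. So one of $P_i,M_i$ is a singleton and the other has at most three elements. As $\sum_i(|P_i|+|M_i|)=20$, we must have $|S|=5$ and $\{|P_i|,|M_i|\}=\{1,3\}$ for all $i$. Then $10=\sum_i|P_i|$ is a sum of five odd numbers, a contradiction.
\end{proof}

\begin{lemma}\label{lem:half}
Let $q\leq6$, and let $F$ be a face of $Q$ with $1\leq\dim F\leq5$ and $E(F)\subseteq V$. If $E(F)$ is sound, then it is lopsided.
\end{lemma}

\begin{proof}
Suppose not, so that $(*)$ holds for $U=E(F)$. Since distance $4$ occurs, $\dim F\geq4$. If $\dim F=4$, every $P_i$ is a singleton and $|S|=8$. Thus $\dim F=5$, and after a translation of the free coordinates the pairs at distance $4$ form the Clebsch graph $\Gamma$.

We say that a color $i\in S$ is of \emph{type I} if $|M_i|=1$, of \emph{type II} if $|P_i|=1<|M_i|$, and of \emph{type III} otherwise. In type I we have $|P_i|\leq5$, and in type II we have $|M_i|\leq5$. In type III we have $|P_i|=|M_i|=2$, because two vertices have at most two common neighbors. Let $\alpha,\beta,\gamma$ be the numbers of colors of the three types. Then
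\begin{equation}\label{eq:count}
\alpha+\beta+\gamma\leq6,\qquad 5\alpha+\beta+2\gamma\geq16,\qquad \alpha+5\beta+2\gamma\geq16 .
\end{equation}
Adding the last two inequalities gives $6(\alpha+\beta+\gamma)-2\gamma\geq32$. So $\alpha+\beta+\gamma=6$ and $\gamma\leq2$. The two inequalities now read $4\alpha+\gamma\geq10$ and $4\beta+\gamma\geq10$. Hence $(\alpha,\beta,\gamma)$ is $(3,3,0)$ or $(2,2,2)$.

Let $u_1,\dots,u_\alpha$ be the elements of the singletons $M_i$ of type I, and let $v_1,\dots,v_\beta$ be the elements of the singletons $P_i$ of type II. Each of these two lists consists of distinct vertices.

\medskip\noindent
\emph{Case $(3,3,0)$.} The set $A=\Gamma(u_1)\cup\Gamma(u_2)\cup\Gamma(u_3)$ contains the three sets $P_i$ of type I. It therefore contains every vertex other than $v_1,v_2,v_3$, and $|A|\geq13$.

If $u_1,u_2,u_3$ span no edge, inclusion and exclusion gives $|A|\leq15-6+2=11$. If they span one edge, then $|A|=15-4=11$. As $\Gamma$ has no triangle, they must form a path. The same argument applied to the sets $M_i$ of type II shows that $v_1,v_2,v_3$ form a path.

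By symmetry we may take $\{u_1,u_2,u_3\}=\{s_1,0,s_2\}$. The vertices outside $A$ are then
$$s_3+s_4,\qquad s_3+s_5,\qquad s_4+s_5,$$
so these are $v_1,v_2,v_3$. But no two of them are adjacent, a contradiction.

\medskip\noindent
\emph{Case $(2,2,2)$.} Now equality holds throughout \eqref{eq:count}. Thus the sets $P_i$ of type I are exactly $\Gamma(u_1)$ and $\Gamma(u_2)$. They are disjoint, so $u_1u_2$ is an edge. Likewise the sets $M_i$ of type II are $\Gamma(v_1)$ and $\Gamma(v_2)$, and $v_1v_2$ is an edge.

By symmetry take $u_1=0$ and $u_2=s_1$. The sums of an even number of $s_2,s_3,s_4,s_5$ form the subgroup
$$W=\{0,s_1\}\cup\{s_i+s_j:2\leq i<j\leq5\}.$$
The only generator in $W$ is $s_1$, so $W$ induces a perfect matching. Every vertex outside $\Gamma(0)\cup\Gamma(s_1)$ is in $W$. Therefore $W$ contains $v_1$, $v_2$ and both sets $P_i$ of type III. In particular $v_2=v_1+s_1$.

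Translating by $v_1\in W$, we see that every vertex outside $\Gamma(v_1)\cup\Gamma(v_2)$ is in $W$ as well. So $W$ also contains both sets $M_i$ of type III. For a color $i$ of type III, the set $P_i\cup M_i$ then spans a $4$-cycle inside a perfect matching, which is impossible.
\end{proof}

\section{Chromatic Numbers}\label{sec:chromatic}

\subsection{The colorings}

The upper bounds come from known constructions, which we include for completeness. The first uses a covering of the $5$-cube by seven balls of radius $1$ (see \cite{CLS86}). For the second see \cite{BKR16,BCK19}.

\begin{proposition}\label{prop:upper}
We have $\chi(H_2(n,n-2))\leq7$ for $n\geq5$, and $\chi(J_k)\leq6$ for $k\geq2$.
\end{proposition}

\begin{proof}
Every word of length $5$ is within distance $1$ of one of
$$00100,\quad00010,\quad00001,\quad01111,\quad10111,\quad11000,\quad11111 .$$
Indeed, the last two cover all words beginning with $11$. The first three cover all words beginning with $00$ except $00111$, which is next to $01111$. A word beginning with $01$ or $10$ is covered by $11000$ if its last three coordinates have weight $0$, by one of the first three words if they have weight $1$, and by $01111$ or $10111$ otherwise.

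Color a word of length $n$ by one of these seven words that is within distance $1$ of its first five coordinates. Two words of the same color agree in at least three positions, so they are not adjacent.

For $J_k$, color a word by a pair of positions among the first three in which it has equal entries, together with that entry. There are six colors. Two words of weight $k$ and length $2k$ have as many common zeros as common ones. If they have the same color, they therefore agree in at least four positions.
\end{proof}

\subsection{The middle layer}

We treat $J_k$ first, since the argument is simplest there.

\begin{theorem}\label{thm:middle}
For every $k\geq2$ we have $\chi(J_k)=6$.
\end{theorem}

\begin{proof}
As $J_2=K_6$, we may assume $k\geq3$. Suppose that $c$ is a proper $5$-coloring. Then every nonempty set of vertices of $J_k$ is sound.

Let $\Delta=\{p\in[0,1]^{2k}:\sum_sp_s=k\}$ be the hypersimplex. It is an antipodally invariant polytope of dimension $2k-1\geq5$, whose vertices are those of $J_k$. Its faces are obtained by fixing coordinates to $0$ or $1$. In particular, the vertex set $V(F)$ of a face $F$ of dimension $j\geq1$ consists of all words of weight $k$ in a $(j+1)$-dimensional face of the cube.

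We construct an odd map $g:\Delta^{(4)}\to Z_5$ such that $g(F)\subseteq C(V(F))$ for every face $F$ of $\Delta^{(4)}$. On vertices put $g=\lambda$. Suppose $g$ is defined on $\Delta^{(j-1)}$, where $1\leq j\leq4$. The $j$-dimensional faces are proper faces, so they come in disjoint pairs $F,\bar F$. Choose one face $F$ from each pair.

The boundary of $F$ is mapped into $C(V(F))$ by Lemma~\ref{lem:cone}(i), and $V(F)$ is lopsided by Lemma~\ref{lem:slice}. So Lemma~\ref{lem:cone}(iii) extends $g$ over $F$. On $\bar F$ we put $g(\bar p)=-g(p)$, which has values in $C(V(\bar F))$.

Since $\Delta^{(4)}$ is $3$-connected, this map contradicts Theorem~\ref{thm:BU}. The upper bound is Proposition~\ref{prop:upper}.
\end{proof}

\subsection{The whole cube}

For the cube we use only the colors of the even words. To cover exact distance as well, we start from a coloring of $D_n$. Let $n\geq8$ be even, let $V$ be the set of even words, and let $c$ be a proper $6$-coloring of the subgraph of $D_n$ induced by $V$. Thus $\bar V=V$ and
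\begin{equation}\label{eq:proper}
c(x)\neq c(\bar y)\quad\text{whenever }x,y\in V\text{ and }d(x,y)=2 .
\end{equation}

\begin{definition}
A \emph{defect} of $c$ is an even word $x$ with $c(x)=c(\bar x)$. We denote by $K$ the union of the faces of $Q$ that contain no defect.
\end{definition}

The set $K$ is antipodally invariant. By \eqref{eq:proper}, a nonempty set of even words that contains no defect is sound.

\begin{lemma}\label{lem:sparse}
For every odd word $y$, at most six of the words $y^1,\dots,y^n$ are defects.
\end{lemma}

\begin{proof}
If $x$ and $x'$ are two such defects, then $c(x)\neq c(\bar x')=c(x')$ by \eqref{eq:proper}.
\end{proof}

\begin{proposition}\label{prop:map}
There is an odd map $g:K^{(5)}\to Z_6$.
\end{proposition}

\begin{proof}
We define $g$ first near the odd vertices, and then on what remains of each face.

\medskip\noindent
\emph{Step 1: labels of odd words.} For an odd word $y$, let $N(y)$ be the set of words $y^s$ that are not defects. It is nonempty by Lemma~\ref{lem:sparse}, it is sound, and it has diameter at most $2$. Let $\lambda(y)$ be the average of the labels of the words of $N(y)$. Since $n$ is even, $\bar y$ is odd and $\lambda(\bar y)=-\lambda(y)$.

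\medskip\noindent
\emph{Step 2: corners.} For an odd word $y$ let $T_y=\{p\in K^{(5)}:\|p-y\|_1\leq1\}$, and let $T$ be the union of these closed sets. Take $p\in T_y$ and write $t_s=|p_s-y_s|$. If $t_s>0$, then $y^s$ is a vertex of the smallest face containing $p$, so $y^s\in N(y)$. Put
$$g(p)=\Big(1-\sum_st_s\Big)\lambda(y)+\sum_{s:\,t_s>0}t_s\,\lambda(y^s).$$
This is a convex combination of labels of words of $N(y)$. By Lemma~\ref{lem:cone}(ii) it lies in $Z_6$.

Suppose $p\in T_y\cap T_{y'}$ with $y\neq y'$. Since $d(y,y')\geq2$, the triangle inequality shows that $y$ and $y'$ differ in exactly two coordinates $s$ and $s'$. It also shows that $p$ lies in the square spanned by them, at distance $1$ from both. Thus $p=ty^s+(1-t)y^{s'}$ for some $t\in[0,1]$, and both formulas give $t\lambda(y^s)+(1-t)\lambda(y^{s'})$. So $g$ is well defined, continuous and odd on $T$.

\medskip\noindent
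\emph{Step 3: cores.} For a face $F$ of $K^{(5)}$ define its \emph{core} by
$$F^\circ=\{p\in F:\ \|p-y\|_1\geq1\text{ for every odd word }y\}.$$
Each function $p\mapsto\|p-y\|_1$ is affine on $Q$, so $F^\circ$ is a convex polytope or is empty. For a face $F'$ of $F$ we have $F^\circ\cap F'=(F')^\circ$. We extend $g$ over the faces in order of dimension, keeping it odd and maintaining
\begin{equation}\label{eq:core}
g(F^\circ)\subseteq C(E(F)).
\end{equation}

Consider first a point $p\in F^\circ\cap T_y$. Then $\sum_st_s=1$, so $g(p)$ is a convex combination of labels of words of $N(y)\cap E(F)$. By Lemma~\ref{lem:cone}(i) and (ii),
\begin{equation}\label{eq:rim}
g(F^\circ\cap T)\subseteq C(E(F)).
\end{equation}
Every face of dimension at most $2$ lies in $T$. For a square this is because the distances from any of its points to its two odd vertices add up to $2$. So on these faces $g$ is already defined and satisfies \eqref{eq:core}.

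Now let $3\leq\dim F\leq5$. The center of $F$ is at distance at least $3/2$ from every word, so $F^\circ$ has the same dimension as $F$. The part of $F$ on which $g$ is not yet defined is $F\setminus(T\cup\partial F)$, which is the relative interior of $F^\circ$. A point of the relative boundary of $F^\circ$ lies in $T$ or in the core of a proper face of $F$. By \eqref{eq:rim} and induction, its image is in $C(E(F))$.

The set $E(F)$ contains no defect, so it is sound, and hence lopsided by Lemma~\ref{lem:half}. Lemma~\ref{lem:cone}(iii) extends $g$ over $F^\circ$ so that \eqref{eq:core} holds. As $\dim F<n$, the faces $F$ and $\bar F$ are disjoint. We make this extension on one face of each antipodal pair and use $g(\bar p)=-g(p)$ on the other.
\end{proof}

\begin{theorem}\label{thm:main}
For every $n\geq5$ we have $\chi(H_2(n,n-2))=7$. Equivalently, the least number of sets of diameter at most $n-3$ that cover $\Z_2^n$ is seven.
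\end{theorem}

\begin{proof}
By Proposition~\ref{prop:upper} we need only exclude a $6$-coloring. Deleting the last coordinate is a homomorphism of $H_2(n+1,n-1)$ to $H_2(n,n-2)$. So a $6$-coloring for one value of $n$ gives a $6$-coloring for every larger value, and we may assume that $n$ is even and at least $8$.

Restrict such a coloring to the even words. It satisfies \eqref{eq:proper}, and it has no defect because $x$ is adjacent to $\bar x$. Hence $K=Q$, and Proposition~\ref{prop:map} gives an odd map from $Q^{(5)}$ to $Z_6$. Since $Q^{(5)}$ is $4$-connected, this contradicts Theorem~\ref{thm:BU}.
\end{proof}

The condition $n\geq5$ is needed: $H_2(3,1)=K_8$, and $H_2(4,2)$ has $16$ vertices and no independent set of size $3$.

\begin{corollary}
There are Cayley graphs of the groups $\Z_2^n$ with chromatic number exactly $7$ and arbitrarily large odd girth.
\end{corollary}

\begin{proof}
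The graph $H_2(n,n-2)$ is a Cayley graph of $\Z_2^n$. Along a closed walk of odd length $\ell$, each coordinate changes an even number of times, so it is left unchanged by some step. Each step leaves at most two coordinates unchanged. Thus $\ell\geq n/2$.
\end{proof}

\subsection{Exact distance}

In $D_n$ antipodal words are not adjacent, so defects may occur. When $n$ is large, Lemma~\ref{lem:sparse} leaves enough room to go around them. We make no attempt to optimize the bound on $n$.

\begin{theorem}\label{thm:exact}
For every even $n\geq2^{249}$ we have $\chi(D_n)=7$.
\end{theorem}

\begin{proof}
As $D_n$ is a subgraph of $H_2(n,n-2)$, seven colors suffice. Suppose there is a proper $6$-coloring, and define $K$ as above. We construct a continuous map $h:Q^{(5)}\to K^{(5)}$ that commutes with the antipode. Its composition with the map of Proposition~\ref{prop:map} contradicts Theorem~\ref{thm:BU}.

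Along with $h$ we choose a coordinate $s(F)$ for each nonempty face $F$ of $Q^{(5)}$, with $s(\bar F)=s(F)$. Let $F^*$ be the face obtained from $F$ by making free all the coordinates $s(G)$, where $G$ ranges over the nonempty faces of $F$, including $F$ itself. We require
$$h(F)\subseteq(K\cap F^*)^{(\dim F)}.$$

Let $F$ have dimension $j$, where $0\leq j\leq5$, and suppose that all faces of smaller dimension have been treated. Let $F'$ be obtained from $F$ by making free the coordinates $s(G)$ of its proper nonempty faces. Then $h(\partial F)\subseteq(K\cap F')^{(j-1)}$, and
$$\dim F'\leq5+(3^5-1)=247 .$$
So $F'$ has at most $2^{246}$ odd vertices. Since $n>247+6\cdot2^{246}$, Lemma~\ref{lem:sparse} gives a coordinate $s$, not free in $F'$, such that $y^s$ is not a defect for any odd vertex $y$ of $F'$. Put $s(F)=s$.

Let $F''$ be the face obtained from $F'$ by changing the fixed coordinate $s$. Its even vertices are the words $y^s$ just considered, so $F''\subseteq K$. Let $L$ be the union of $F''$ and the prism over $K\cap F'$ in direction $s$. No vertex of $L$ is a defect, so $L$ is a union of faces of $K\cap F^*$.

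Sliding along direction $s$ retracts $L$ onto $F''$, so $L$ is contractible. Therefore $L^{(j)}$ is nonempty and $(j-1)$-connected, and $h$ extends from $\partial F$ to a map of $F$ into $L^{(j)}$. We do this for one face of each antipodal pair and define $h$ on the other by symmetry. This completes the construction.
\end{proof}

\section{Further Discussion and Future Work}\label{sec:future}

\subsection{Smaller distances}

For fixed $t$ the number $\chi(H_2(n,n-t))$ is non-increasing in $n$, so it is eventually equal to a constant $\chi_t$. We now know that $\chi_0=2$, $\chi_1=4$ and $\chi_2=7$. A covering of the cube of dimension $2R+t+1$ by balls of radius $R$ gives an upper bound on $\chi_t$, as in Proposition~\ref{prop:upper}. For $t\leq2$ this bound is exact. The $6$-cube can be covered by twelve balls of radius $1$ (see \cite{CLS86}), so $\chi_3\leq12$.

\begin{problem}
Is $\chi_3=12$? More generally, is $\chi_t$ always attained by a coloring that comes from a covering code?
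\end{problem}

Our method does not decide this. To exclude eleven colors one would have to extend a map over faces of dimension $10$, and the counting of Section~\ref{sec:local} does not reach that far.

\subsection{Future work}

Theorem~\ref{thm:exact} leaves a finite but very large range of dimensions untreated. Defects cannot simply be ignored there. The graph $D_4$ consists of two copies of $K_{2,2,2,2}$, so it has a $4$-coloring in which every even word is a defect.

\begin{problem}
Is $\chi(D_n)=7$ for every even $n\geq6$?
\end{problem}

Finally, it remains open whether some Cayley graph of $\Z_2^n$ has chromatic number $5$ (see \cite{KS24}). The graphs $H_2(n,n-2)$ and $D_n$ for large $n$ might have been examples. Theorems~\ref{thm:main} and~\ref{thm:exact} show that they are not.

\end{document}
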